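\documentclass[a4paper,10pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[chapter]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{ossn}[teo]{Remark}
\newenvironment{summary}{\footnotesize}{\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\vg}{\mathfrak{v}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dir}{\,\mathrm{d}\rho}

\title{Sharp spectral multiplier theorems\\
on Damek--Ricci spaces and their products}
\author{Claude}
\date{Autonomous unpublished manuscript}

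\begin{document}
\maketitle

\chapter*{Introduction}

The usual way to prove a multiplier theorem of Mihlin--H\"ormander type is to cut the
multiplier into dyadic pieces, to show that each piece has an integrable kernel, and to
add the pieces by Calder\'on--Zygmund theory. In Euclidean space this procedure loses
nothing. Half the dimension is the critical smoothness for the integrability of the
pieces, for the weak type $(1,1)$ estimate, and for boundedness on all $L^p$ with
$1<p<\infty$. We shall see that on certain groups of exponential growth these three
problems have different answers.

Let $S=N\rtimes\RR$ be a Damek--Ricci space of dimension $n$, that is, the harmonic
extension of an $H$-type group $N$. We allow $N$ to be abelian, so that the $ax+b$-groups
are included. Let $\rho$ be the right Haar measure and let $\D=-\sum X_i^2$ be the
distinguished left invariant Laplacian, which is selfadjoint on $L^2(\rho)$. Fix
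$\psi\in C_c^\infty(\RR^+)$ with support in $[1/4,4]$ and $\sum_{j\in\ZZ}\psi(2^{-j}t)=1$
for $t>0$. A bounded Borel function $M$ on $\RR^+$ satisfies a \emph{mixed
Mihlin--H\"ormander condition of order $(s_0,s_\infty)$} when both
\[
\|M\|_{0,s_0}=\sup_{t<1}\|M(t\cdot)\psi\|_{H^{s_0}(\RR)}
\quad\text{and}\quad
\|M\|_{\infty,s_\infty}=\sup_{t\ge1}\|M(t\cdot)\psi\|_{H^{s_\infty}(\RR)}
\]
are finite.

A differentiable functional calculus for such Laplacians was found by Hebisch \cite{H1},
by Cowling, Giulini, Hulanicki and Mauceri \cite{CGHM}, and by Astengo \cite{A}. The first
theorem of Mihlin--H\"ormander type is due to Hebisch and Steger \cite{HS} and concerns
$ax+b$-groups. Vallarino \cite{V1,V2} extended it to every Damek--Ricci space: $M(\D)$ is
of weak type $(1,1)$ and bounded on $L^p(\rho)$, $1<p<\infty$, if
\[
s_0>3/2\qquad\text{and}\qquad s_\infty>\max\{3/2,n/2\}.
\]
On a product of two such spaces she obtained the same conclusion for $s_0>3$ and
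$s_\infty>\max\{3,n/2\}$ \cite{V1}.

As far as we know, the number $3/2$ has not been lowered since. It is what comes out of
the wave equation method of M\"uller and Thiele \cite{MT} and of M\"uller and Vallarino
\cite{MV}, and the recent weak type estimates of Wang and Yan \cite{WY} have the same
growth in time as the $L^1$ estimates of \cite{MT}. It is also required in the theorems for
sub-Laplacians of Martini, Ottazzi and Vallarino \cite{MOV} and of Martini and Plewa
\cite{MP1}, the latter of which is sharp with respect to $s_\infty$. On homogeneous trees,
Martini, Santagati, Tabacco and Vallarino \cite{MSTV} proved that $3/2$ is optimal for
$L^1$ and $H^1$--$L^1$ bounds, and asked whether less would do for weak type or $L^p$
bounds. We answer the continuous version of this question.

\begin{main}\label{T1}
Let $S$ be a Damek--Ricci space of dimension $n$. If $M$ satisfies a mixed
Mihlin--H\"ormander condition of order $(s_0,s_\infty)$ with
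\[
s_0>1/2\qquad\text{and}\qquad s_\infty>n/2,
\]
then $M(\D)$ is of weak type $(1,1)$ and bounded on $L^p(\rho)$ for $1<p<\infty$.
\end{main}

For instance, the Riesz means $(1-t\D)_+^a$, $t\ge4$, are uniformly of weak type $(1,1)$
for every $a>0$, whereas the theorem of \cite{V1,V2} needs $a>1$. Theorem~\ref{T1} is the
case $\ell=1$ of the next result.

\begin{main}\label{T2}
Let $S$ be the product of $\ell$ Damek--Ricci spaces, let $n=\dim S$, and let $\D$ be the
sum of the Laplacians of the factors. Let $M$ satisfy a mixed Mihlin--H\"ormander
condition of order $(s_0,s_\infty)$. The following hold:
\begin{itemize}
\item[(i)] if $s_0>\ell/2$ and $s_\infty>n/2$, then $M(\D)$ is bounded on $L^p(\rho)$ for
all $p\in(1,\infty)$;
\item[(ii)] if $s_0>3\ell/2-1$ and $s_\infty>\max\{3\ell/2-1,\,n/2\}$, then $M(\D)$ is of
weak type $(1,1)$.
\end{itemize}
The operator norms are at most $C(\|M\|_{0,s_0}+\|M\|_{\infty,s_\infty})$.
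\end{main}

\begin{main}\label{T3}
On every such $S$ the four thresholds in Theorem~\ref{T2} are optimal. More precisely, let
$s_0,s_\infty\ge0$. If the conclusion of (i), or of (ii), holds for all $M$ that satisfy
the condition of order $(s_0,s_\infty)$, then the two corresponding inequalities hold with
$\ge$ in place of $>$.
\end{main}

Thus, for two factors, the condition $s_0>3$ of \cite{V1} becomes $s_0>2$ for the weak
type estimate and $s_0>1$ for the $L^p$ estimates. We do not decide what happens at the
thresholds themselves.

Let us describe the proof. Integrability of the dyadic pieces really does require
$3\ell/2$ derivatives (Remark~\ref{L1sharp}), so a substitute is needed. We let the
operator act on data carried by a single horosphere, and we measure the result in $L^2$ of
the vertical variable. This gives a singular integral on $N$, which is a space of
homogeneous type, with values in a Hilbert space. Its norm is controlled by a weighted
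$L^2$ norm of the multiplier, with no derivatives (Proposition~\ref{horo}). Smoothness is
spent only on adding up the horospheres, which is a problem in dimension $\ell$.

Several ingredients come from elsewhere. Left invariant operators on $S$ were treated as
operator valued multipliers on $N$ by Martini \cite{M}, Martini and Plewa \cite{MP2} and
Liu and Martini \cite{LM}, in order to bound Riesz transforms for $p>2$. Our $L^2$
estimate uses the multiplier method of Morawetz \cite{Mo}. The decomposition of $M$ and the
$L^1$ estimates follow \cite{H1,HS,V1}. The duality argument for square functions is
modelled on \cite[Ch.~IV]{St}, and the passage from one scale to all scales at a
logarithmic cost is in the spirit of Carbery \cite{Ca} and Seeger \cite{Se}.

Chapter 1 collects known facts. Chapter 2 contains the estimates on horospheres. In
Chapter 3 we prove Theorems~\ref{T2} and~\ref{T3}.

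\chapter{Notation and preliminary results}

\begin{summary}
This chapter fixes coordinates and lists what we need from spherical analysis, for which we
refer to \cite{ADY} and \cite[Ch.~1 and \S4.1]{V1}. It ends with four auxiliary results on
products. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for
$a\lesssim b\lesssim a$. Norms on $S$ refer to $\rho$.
\end{summary}

\section{Damek--Ricci spaces}

Identify $N$ with its Lie algebra $\vg\oplus\zg$, where possibly $\zg=0$. For $z=(X,Z)$
and $u\in\RR$ put
\[
|z|=\big(|X|^4/16+|Z|^2\big)^{1/4},\qquad D_uz=(e^{u/2}X,e^uZ).
\]
The product in $N$ is $(X,Z)(X',Z')=(X+X',Z+Z'+\frac12[X,X'])$. Let
$Q=\frac12\dim\vg+\dim\zg$. Balls of radius $t$ in $N$ have measure $ct^{2Q}$.

The group $S$ is $N\times\RR$ with the law $(z,u)(w,v)=(z\,D_uw,u+v)$, and $n\ge2$. We have
$\mathrm{d}\rho=\mathrm{d}z\di u$. The modular function is $\delta(z,u)=e^{-Qu}$, and
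$\delta\dir$ is the Riemannian measure. Moreover
\[
\D=-\partial_u^2+e^u\,\nabla_\vg^*\nabla_\vg+e^{2u}\,\nabla_\zg^*\nabla_\zg,
\]
where $\nabla_\vg$ and $\nabla_\zg$ are the left invariant gradients on $N$ along $\vg$ and
$\zg$. Let $d$ be the Riemannian distance. The distance $r$ from $(z,u)$ to the identity is
given by
\begin{equation}\label{dist}
2\cosh(r/2)=e^{-u/2}\,W(z,u),\qquad
W(z,u)=\big[(1+e^u+|X|^2/4)^2+|Z|^2\big]^{1/2}.
\end{equation}
In particular $|u|\le r$, with equality when $z=0$.

\section{Spherical analysis}

Let $\phi_\la$ be the spherical functions and $\bc$ the Harish-Chandra function. For radial
$\kappa\ge0$,
\begin{equation}\label{polar}
\int_S\kappa\,\delta\dir=c\int_0^\infty\kappa\,A\di r,\qquad
\int_S\kappa\,\delta^{1/2}\dir=c\int_0^\infty\kappa\,\phi_0\,A\di r,
\end{equation}
where $A(r)\asymp(r/(1+r))^{n-1}e^{Qr}$ and $0<\phi_0(r)\lesssim(1+r)e^{-Qr/2}$.

If $F$ is an even function on $\RR$, then $T_F=F(\sqrt\D)$ has convolution kernel
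\begin{equation}\label{inv}
k_F=\delta^{1/2}\kappa_F,\qquad
\kappa_F(r)=c\int_0^\infty F(\la)\,\phi_\la(r)\,|\bc(\la)|^{-2}\di\la .
\end{equation}
The Laplace--Beltrami operator maps $\kappa_F$ to $\kappa_{(\la^2+Q^2/4)F}$. The Plancherel
formula reads
\begin{equation}\label{planch}
\|k_F\|_2^2=c\int_0^\infty|F|^2\,|\bc|^{-2}\di\la,\qquad
|\bc(\la)|^{-2}\asymp\la^2(1+|\la|)^{n-3},
\end{equation}
and it defines $k_F$ whenever the integral is finite. The integral kernel of $T_F$ with
respect to $\rho$ is $K_F(x,y)=k_F(y^{-1}x)\,\delta(y)$. It is symmetric, and
\[
\|K_F(\cdot,y)\|_1=\|k_F\|_1,\qquad \|K_F(\cdot,y)\|_2^2=\delta(y)\|k_F\|_2^2,\qquad
T_GK_F(\cdot,y)=K_{GF}(\cdot,y)
\]
for bounded even $G$.

\section{Direct products of Damek--Ricci spaces}

Let $S=S_1\times\dots\times S_\ell=N\times\RR^\ell$, with $N=N_1\times\dots\times N_\ell$,
$n=\sum n_i$, $\D=\sum\D_i$ and $d=\max d_i$. Functions $F$ on $\RR^\ell$ will always be
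even in each variable, and $T_F=F(\sqrt{\D_1},\dots,\sqrt{\D_\ell})$. The formulae of the
previous section hold with tensor products of the functions $\delta$, $A$, $\phi_\la$ and
$\bc$ of the factors. They also hold when $F$ takes values in a Hilbert space.

We say that $F$ has \emph{type} $R$ if $\hat F$ is supported in $[-R,R]^\ell$. Then, by the
Paley--Wiener theorem, $K_F(x,y)=0$ for $d(x,y)>R$. In particular
\begin{equation}\label{supp}
K_F\big((z,u),(w,v)\big)=0\qquad\text{unless }u-v\in[-R,R]^\ell .
\end{equation}

\begin{lem}\label{L1}
Let $F$ have type $R$ and take values in a Hilbert space. Then
\[
\|k_F\|_1\lesssim
\begin{cases}R^{n/2}\|k_F\|_2&\text{if }R\le1,\\
R^{3\ell/2}\|k_F\|_2&\text{if }R\ge1.\end{cases}
\]
\end{lem}

\begin{proof}
Apply the Cauchy--Schwarz inequality in the second formula of \eqref{polar}. On the $i$-th
factor, $\int_0^R\phi_0^2A\di r$ is $O(R^{n_i})$ for $R\le1$ and $O(R^3)$ for $R\ge1$.
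\end{proof}

From now on $\omega_j(\la)=1+4^{-j}|\la|^2$ for $j\in\ZZ$.

\begin{lem}\label{lip}
For all $j\in\ZZ$ and $y,y'\in S$,
\[
\|K_F(\cdot,y)-K_F(\cdot,y')\|_1\lesssim 2^j\,d(y,y')\,\|k_{\omega_jF}\|_1 .
\]
\end{lem}

\begin{proof}
Let $\mathsf h_t$ and $H_t$ be the convolution and integral kernels of $e^{-t\D}$. On a
Damek--Ricci space $\|\nabla\mathsf h_t\|_1\lesssim t^{-1/2}$ for all $t>0$
\cite{V2}; see also \cite[Thm 1.2]{LM}. This passes to products, since heat kernels are
tensor products of probability densities. By the symmetry of $H_t$,
\[
\|H_t(\cdot,y)-H_t(\cdot,y')\|_1
=\int_S|\mathsf h_t(x)-\mathsf h_t(xy^{-1}y')|\dir(x)\lesssim t^{-1/2}d(y,y').
\]
Now use $K_F(\cdot,y)=\int_0^\infty e^{-t}\,T_{\omega_jF}H_{4^{-j}t}(\cdot,y)\di t$.
\end{proof}

\begin{lem}\label{LP}
Let $\Theta_j$ be finitely many holomorphic functions on $\{\operatorname{Re}\zeta>0\}$
with $\sum_j|\Theta_j|\le B$ there. Then, for $1<p<\infty$,
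\[
\Big\|\Big(\sum_j|\Theta_j(\D)f|^2\Big)^{1/2}\Big\|_p\lesssim B\|f\|_p,\qquad
\Big\|\sum_j\Theta_j(\D)f_j\Big\|_p\lesssim B\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p .
\]
\end{lem}

\begin{proof}
By Cowling's theorem \cite{C}, the generator of a symmetric contraction semigroup has a
bounded $H^\infty$ calculus on $L^p$ in every sector $|\arg\zeta|<\vartheta$ with
$\vartheta>\pi|1/p-1/2|$. Apply it to $\sum\pm\Theta_j$ and average over the signs to get
the first inequality. The second is its dual.
\end{proof}

The following decomposition is due to \cite{HS,V2} for $\ell=1$ and to \cite[\S3.4]{V1} for
$\ell=2$. Hebisch \cite[Thm 1.2]{H2} proved it for all connected amenable Lie groups, which
covers every $\ell$. We use it only for Theorem~\ref{T2}~(ii).

\begin{teo}\label{CZ}
Let $f\in L^1(\rho)$ and $\alpha>0$. There are a decomposition $f=g+\sum_ib_i$, sets $E_i$
and numbers $r_i>0$ such that:
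\begin{itemize}
\item[(i)] $|g|\lesssim\alpha$ and $\sum_i\|b_i\|_1\lesssim\|f\|_1$;
\item[(ii)] $b_i$ vanishes off $E_i$, $\int b_i\dir=0$ and
$\operatorname{diam}E_i\lesssim r_i$;
\item[(iii)] $\sum_i\rho(E_i^*)\lesssim\|f\|_1/\alpha$, where
$E_i^*=\{x:d(x,E_i)<r_i\}$.
\end{itemize}
\end{teo}

\chapter{Calder\'on--Zygmund theory on horospheres}

\begin{summary}
Here the multiplier is allowed to depend on the point at which it acts. In
Section~\ref{sh} we study the resulting operator on one horosphere of a Damek--Ricci space.
In Section~\ref{sp} we pass to products and integrate over the horospheres.
Section~\ref{sw} contains the corresponding weak type inequality.
\end{summary}

\section{The operators $\cE_v$}\label{sh}

In this section $\ell=1$. Fix $\eps>0$, and let $\cH$ be the Hilbert space of even functions
with norm
\[
\|F\|_\cH^2=\int_\RR|F(\la)|^2\,(1+|\la|)^{n-1+\eps}\di\la .
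\]
By \eqref{planch}, $\|k_F\|_2\lesssim\|F\|_\cH$. For $v\in\RR$ and $h\in L^1(N;\cH)$ we may
therefore define
\begin{equation}\label{defE}
\cE_vh=\int_NK_{h(w)}\big(\cdot,(w,v)\big)\di w
\end{equation}
as a Bochner integral in $L^2(\rho)$. The operator $\cE_v$ is linear and commutes with left
translations by $N$. Furthermore
\begin{equation}\label{scale}
\cE_vh(z,u)=\cE_0(h\circ D_v)(D_{-v}z,u-v).
\end{equation}
Our first aim is an $L^2$ bound for $\cE_0$. It rests on the fact that the coefficients
$e^u$ and $e^{2u}$ of $\D$ are increasing.

\begin{lem}\label{mor}
For every $f\in C_c^\infty(S)$,
\[
\int_\RR\int_N|\cos(t\sqrt\D)f(z,0)|^2\di z\di t
\lesssim\|f\|_2\,\big(\|f\|_2+\|\sqrt\D f\|_2\big).
\]
\end{lem}

\begin{proof}
We may take $f$ real. Let $U$ be a real solution of $U_{tt}+\D U=0$ with data in
$C_c^\infty(S)$. It is smooth, it has compact support in space on bounded time intervals,
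and its energy $E=\|U_t\|_2^2+\|\sqrt\D U\|_2^2$ is constant. Write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(N)$, and set
\[
q=e^u\|\nabla_\vg U\|^2+e^{2u}\|\nabla_\zg U\|^2,\qquad
q^\sharp=e^u\|\nabla_\vg U\|^2+2e^{2u}\|\nabla_\zg U\|^2 .
\]
The equation gives
\[
2\,\partial_t\langle U_t,U_u\rangle
=\partial_u\big(\|U_t\|^2+\|U_u\|^2-q\big)+q^\sharp .
\]
Let $\chi(u)=(1+e^u)^{-1}$ and $I(t)=2\int\chi\,\langle U_t,U_u\rangle\di u$, so that
$|I|\le E$. Since $0<-\chi'\le\chi$ and $0\le q\le q^\sharp$,
\[
I'(t)=\int\Big[-\chi'\big(\|U_t\|^2+\|U_u\|^2\big)+\chi'q+\chi q^\sharp\Big]\di u
\ \ge\ c\int_0^1\big(\|U_t\|^2+\|U_u\|^2\big)\di u .
\]
Hence $\int_\RR\int_0^1(\|U_t\|^2+\|U_u\|^2)\di u\di t\lesssim E$.

Let $V=\cos(t\sqrt\D)f$. Taking first $U=\D^{-1/2}\sin(t\sqrt\D)f$ and then $U=V$, we find
\[
\int_\RR\int_0^1\|V\|^2\di u\di t\lesssim\|f\|_2^2,\qquad
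\int_\RR\int_0^1\|V_u\|^2\di u\di t\lesssim\|\sqrt\D f\|_2^2 .
\]
The lemma follows from these bounds and the inequality
$\|V(t,\cdot,0)\|^2\le\int_0^1(\|V\|^2+2\|V\|\,\|V_u\|)\di u$.
\end{proof}

\begin{lem}\label{L2}
We have $\|\cE_0h\|_2\lesssim\|h\|_{L^2(N;\cH)}$ for all $h\in (L^1\cap L^2)(N;\cH)$.
\end{lem}

\begin{proof}
By density we may assume that $h$ is a finite sum of terms $a(w)F(\la)$, with $a\in C_c(N)$
and $F\in C_c^\infty(\RR)$. Use a smooth even partition of unity in $\la$ to write
$h=\sum_{k\ge0}h_k$, where $h_k(w)$ is supported in $\{1+|\la|\asymp2^k\}$. For
$f\in C_c^\infty(S)$, the symmetry of the kernels and Fourier inversion give
\[
\int_S(\cE_0h_k)\,f\dir
=\frac1{2\pi}\int_N\int_\RR\widehat{h_k(w)}(t)\,\cos(t\sqrt\D)f(w,0)\di t\di w .
\]
By Lemma~\ref{mor},
\[
\Big|\int_S(\cE_0h_k)\,f\dir\Big|^2
\lesssim\|h_k\|_{L^2(N\times\RR)}^2\,\|f\|_2\,\big(\|f\|_2+\|\sqrt\D f\|_2\big).
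\]
This extends to all $f$ in the domain of $\sqrt\D$, because $C_c^\infty(S)$ is a core. Take
$f=\overline{\cE_0h_k}$. The support of $h_k$ gives $\|\sqrt\D f\|_2\lesssim2^k\|f\|_2$.
Since $n\ge2$, we obtain
\[
\|\cE_0h_k\|_2\lesssim2^{k/2}\|h_k\|_{L^2(N\times\RR)}
\lesssim2^{-k\eps/2}\|h\|_{L^2(N;\cH)},
\]
and we may sum over $k$.
\end{proof}

We turn to the H\"ormander condition on $N$. If $|z|\ge1$, then \eqref{dist} gives
$4\cosh^2(r/2)\ge2+e^u+2e^{-u}\ge2+2\sqrt2$. So $r$ is bounded below, and
\begin{equation}\label{away}
\tanh(r/2)\asymp1,\qquad A(r)\asymp e^{Qr}\asymp e^{-Qu}\,W^{2Q}
\qquad\text{for }|z|\ge1 .
\end{equation}

\begin{lem}\label{tail}
For every radial $\kappa\ge0$ and every $t\ge1$,
\[
\int_{\{|z|\ge t\}}\kappa\,\delta\dir\lesssim t^{-2Q}\int_S\kappa\,\delta\dir .
\]
\end{lem}

\begin{proof}
Write $z=D_\tau\sigma$, where $\sigma=(X_\sigma,Z_\sigma)$ and $|\sigma|=1$. Then
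$|z|^2=e^\tau$ and $\mathrm{d}z=e^{Q\tau}\di\tau\di\sigma$, with $\mathrm{d}\sigma$ a finite
measure. It is enough to show that, for $\tau_0\ge0$, the region
$\tau_0\le\tau\le\tau_0+1$ contributes at most $Ce^{-Q\tau_0}\int\kappa A\di r$.

We have
\[
W^2=(1+e^u)^2+\tfrac12(1+e^u)\,e^\tau|X_\sigma|^2+e^{2\tau}.
\]
Thus $W\ge e^\tau$ and $\partial_\tau\log W\ge(e^\tau/W)^2$. If $\zg=0$, then
$W=1+e^u+e^\tau$ and $\partial_\tau\log W=e^\tau/W$. Now $2Q\ge1$ always, and $2Q\ge2$ if
$\zg\ne0$. So in all cases, by \eqref{dist},
\[
\partial_\tau r=2\coth(r/2)\,\partial_\tau\log W\ge(e^\tau/W)^{2Q}.
\]
Together with \eqref{away}, this gives
$e^{-Qu}e^{Q\tau}\lesssim e^{-Q\tau_0}A(r)\,\partial_\tau r$.

In our region $W\asymp e^{\tau_0}+e^u$, and hence $r=\tau_0+|u-\tau_0|+O(1)$. Changing
variable from $\tau$ to $r$, for fixed $u$ and $\sigma$, we bound the contribution of the
region by
\[
Ce^{-Q\tau_0}\int_0^\infty\kappa(r)\,A(r)\,
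\big|\big\{u:\ \big|r-\tau_0-|u-\tau_0|\big|\le C\big\}\big|\di r .
\]
The set in braces has bounded measure, as required.
\end{proof}

\begin{lem}\label{horm}
There is a constant $C_0$ such that, for all $w\in N$ and $F\in\cH$,
\[
\int_{|z|\ge C_0|w|}\|k_F(wz,\cdot)-k_F(z,\cdot)\|_{L^2(\RR)}\di z\lesssim\|F\|_\cH .
\]
\end{lem}

\begin{proof}
Let $F_k$ be the restriction of $F$ to $\{2^k\le1+|\la|<2^{k+1}\}$. Then
$\|k_{F_k}\|_2\lesssim2^{-k\eps/2}\|F\|_\cH$. So it suffices to prove the bound
$C\log\Lambda\,\|k_F\|_2$ when $F$ is supported in $[-\Lambda,\Lambda]$ and $\Lambda\ge2$.
In this case $\kappa=\kappa_F$ is smooth. The norm $\|\delta^{1/2}\kappa'\|_2^2$ is its
Riemannian Dirichlet integral, so
\[
\|\delta^{1/2}\kappa'\|_2^2\le(\Lambda^2+Q^2/4)\,\|k_F\|_2^2 .
\]
Let $w=(X',Z')$ and $z_s=(sX',sZ')\,z$ for $0\le s\le1$. Choose $C_0$ so large that
$|z|/2\le|z_s|\le2|z|$ whenever $|z|\ge C_0|w|$. By the Cauchy--Schwarz inequality, the set
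$|z|\le2$ contributes $O(\|k_F\|_2)$.

Consider an annulus $t\le|z|<2t$ with $t\ge\max\{2,C_0|w|\}$. Its measure is $ct^{2Q}$. By
the Cauchy--Schwarz inequality and Lemma~\ref{tail}, applied to $|\kappa|^2$, it also
contributes $O(\|k_F\|_2)$. For a second bound, note that on the annulus
$|\partial_sW(z_s,u)|\lesssim|w|\,t$ and $W(z_s,u)\ge t^2/4$. By \eqref{dist} and
\eqref{away} we get $|\partial_s r(z_s,u)|\lesssim|w|/t$. Since $\delta$ does not depend on
$z$,
\[
|k_F(wz,u)-k_F(z,u)|\lesssim\frac{|w|}t\int_0^1\big|(\delta^{1/2}\kappa')(z_s,u)\big|\di s .
\]
Lemma~\ref{tail}, applied now to $|\kappa'|^2$, shows that the annulus contributes
$O(\Lambda|w|t^{-1}\|k_F\|_2)$. Finally, the sum of $\min\{1,\Lambda|w|/t\}$ over dyadic
$t\ge C_0|w|$ is $O(\log\Lambda)$.
\end{proof}

\begin{prop}\label{horo}
The following hold, with constants independent of $v$:
\begin{itemize}
\item[(i)] if $b\in L^1(N;\cH)$ is supported in a ball $B$ and $\int_Nb=0$, then
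\[
\int_{N\setminus C_0B}\|\cE_vb(z,\cdot)\|_{L^2(\RR)}\di z\lesssim\|b\|_{L^1(N;\cH)};
\]
\item[(ii)] $\cE_v$ is bounded from $L^p(N;\cH)$ to $L^p(N;L^2(\RR))$ for $1<p\le2$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{scale} and translation invariance we may assume that $v=0$ and that $B$ is centred
at the identity. Since $F\mapsto k_F$ is linear and $\int b=0$,
\[
\cE_0b(z,u)=\int_B\big[k_{b(w)}(w^{-1}z,u)-k_{b(w)}(z,u)\big]\di w .
\]
Thus (i) follows from Lemma~\ref{horm} and Minkowski's inequality. Given (i) and
Lemma~\ref{L2}, the Calder\'on--Zygmund decomposition of $\cH$-valued functions on $N$
\cite{CW} shows that $\cE_0$ maps $L^1(N;\cH)$ to $L^{1,\infty}(N;L^2(\RR))$.
Marcinkiewicz interpolation gives (ii).
\end{proof}

\section{The product case and a square function estimate}\label{sp}

Now let $\ell\ge1$. Let $\cH$ be the Hilbert tensor product of the spaces attached to the
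factors, so that its weight is $\prod_i(1+|\la_i|)^{n_i-1+\eps}$. Define $\cE_v$ by
\eqref{defE} for $v\in\RR^\ell$.

We use the Marcinkiewicz--Zygmund theorem in the following form, obtained by averaging over
Gaussian variables. If $\cH_1$, $\cH_2$ and $\mathcal K$ are Hilbert spaces, then a bounded
linear map $L^p(\cH_1)\to L^p(\cH_2)$ extends to
$L^p(\cH_1\otimes\mathcal K)\to L^p(\cH_2\otimes\mathcal K)$, and its norm increases by a
factor that depends only on $p$. On elementary tensors, $\cE_v$ is the tensor product of the
operators of the factors. Applying Proposition~\ref{horo}~(ii) to one factor at a time, we
get
\begin{equation}\label{horop}
\sup_v\|\cE_v\|_{L^p(N;\,\ell^2(\cH))\to L^p(N;\,\ell^2(L^2(\RR^\ell)))}<\infty,
\qquad1<p\le2 .
\end{equation}

If the values of $h\in L^1(S;\cH)$ all have type $R$, we set
\[
\cT h=\int_SK_{h(y)}(\cdot,y)\dir(y)=\int_{\RR^\ell}\cE_v\big(h(\cdot,v)\big)\di v .
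\]
The integrals converge in $L^1(\rho)$ by Lemma~\ref{L1}. If $h(y)=f(y)F$, then
$\cT h=T_Ff$.

\begin{prop}\label{square}
Let $1<p\le2$. Let $h_j\in(L^1\cap L^p)(S;\cH)$ be finitely many functions, and suppose
that the values of $h_j$ have type $R_j$. Then
\[
\Big\|\Big(\sum_j|\cT h_j|^2\Big)^{1/2}\Big\|_p
\lesssim\Big\|\Big(\sum_jR_j^{\ell}\,\|h_j(\cdot)\|_\cH^2\Big)^{1/2}\Big\|_p .
\]
\end{prop}

\begin{proof}
Let $\cA_j$ be the average in the variable $u$ over the centred cube of side $2R_j$. For any
functions $g_j$ on $S$,
\begin{equation}\label{avg}
\Big\|\sum_j\cA_j|g_j|^2\Big\|_{p'/2}\lesssim\Big\|\sum_j|g_j|^2\Big\|_{p'/2}.
\end{equation}
Indeed, test the left hand side against $\varphi\ge0$. The transposes of the $\cA_j$, applied
to $\varphi$, are dominated by the Hardy--Littlewood maximal function of $\varphi$ in $u$,
and the exponent conjugate to $p'/2$ lies in $(1,\infty]$.

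Put $a_j(z,v)=\|\cE_v(h_j(\cdot,v))(z,\cdot)\|_{L^2(\RR^\ell)}$. By \eqref{supp} and the
Cauchy--Schwarz inequality in $u$,
\begin{align*}
\sum_j\Big|\int_S(\cT h_j)\,g_j\dir\Big|
&\le\sum_j\int_S(2R_j)^{\ell/2}\,a_j\,\big(\cA_j|g_j|^2\big)^{1/2}\dir\\
&\lesssim\Big\|\Big(\sum_jR_j^\ell a_j^2\Big)^{1/2}\Big\|_p\,
\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{p'},
\end{align*}
where the last step uses H\"older's inequality and \eqref{avg}. To bound the first factor,
apply \eqref{horop} to the sequence $(R_j^{\ell/2}h_j(\cdot,v))_j$ for each $v$, and
integrate the $p$-th powers in $v$.
\end{proof}

\section{A weak type inequality}\label{sw}

We return to $\ell=1$ and fix an integer $m\ge0$. For integers $j\le m$ let
$R_j=2^{m-j}$, so that $R_j\ge\max\{1,2^{-j}\}$. Let $\cB_j$ be the Hilbert space of even
functions of type $R_j$ with norm
\[
\|F\|_{\cB_j}=R_j^{1/2}\,\|\omega_j^2F\|_\cH .
\]
Fix an even Schwartz function $\eta$ of type $1$ with $\eta(0)=1$, and put
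\[
\eta_j(\la)=\eta(R_j\la),\qquad
\Theta_j(\zeta)=\frac{R_j^2\,\zeta}{(1+R_j^2\zeta)(1+4^{-j}\zeta)} .
\]
All constants in this section are independent of $j$ and $m$.

\begin{lem}\label{Bj}
Let $F\in\cB_j$. The following hold:
\begin{itemize}
\item[(i)] $|F(0)|\lesssim\|F\|_{\cB_j}$ and
$\|\eta_j\|_{\cB_j}+\|k_{\eta_j}\|_1\lesssim1$;
\item[(ii)] $\|K_F(\cdot,y)-K_F(\cdot,y')\|_1\lesssim2^{m+j}\,d(y,y')\,\|F\|_{\cB_j}$;
\item[(iii)] if $F(0)=0$, then $F^\flat(\la)=F(\la)/\Theta_j(\la^2)$ has type $R_j$ and
$R_j^{1/2}\|F^\flat\|_\cH\lesssim\|F\|_{\cB_j}$.
\end{itemize}
\end{lem}

\begin{proof}
Bernstein's inequalities give $\|F\|_\infty\lesssim R_j^{1/2}\|F\|_{L^2(\RR)}$ and
$\|F''\|_\infty\lesssim R_j^{5/2}\|F\|_{L^2(\RR)}$. The first bounds $F(0)$. The weights
$\omega_j^{1/2}$ and $1+|\la|$ are at most $1+R_j|\la|$, which bounds
$\|\eta_j\|_{\cB_j}$. By \eqref{planch} we have $\|k_{\eta_j}\|_2\lesssim R_j^{-3/2}$, and
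Lemma~\ref{L1} completes the proof of (i).

Since $|\bc(\la)|^{-2}\lesssim4^j\omega_j(\la)(1+|\la|)^{n-1}$, Lemma~\ref{L1} gives
\[
\|k_{\omega_jF}\|_1\lesssim R_j^{3/2}\,2^j\,\|\omega_j^2F\|_\cH=2^m\|F\|_{\cB_j}.
\]
So (ii) follows from Lemma~\ref{lip}.

In (iii) the even entire function $F$ vanishes to second order at $0$. Hence
$F^\flat=(1+R_j^{-2}\la^{-2})\,\omega_jF$ is entire, of exponential type $R_j$. For
$|\la|\ge1/R_j$ we have $|F^\flat|\le2\omega_j|F|$. For $|\la|\le1/R_j$ the weights are
bounded and $|F^\flat|\lesssim R_j^{-2}\|F''\|_\infty\lesssim R_j^{1/2}\|F\|_{L^2(\RR)}$.
The norm estimate follows by integration.
\end{proof}

\begin{prop}\label{weak}
For every $\theta>0$ and every finite family $h_j\in L^1(S;\cB_j)$, $j\le m$,
\[
\Big\|\sum_j\cT h_j\Big\|_{L^{1,\infty}(\rho)}
\le C_\theta\,2^{\theta m}\sum_j\|h_j\|_{L^1(S;\cB_j)} .
\]
\end{prop}

\begin{proof}
Normalise the sum on the right to be $1$. We begin with two reductions. Each of them changes
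$\sum\cT h_j$ by a function of $L^1$ norm $O(1)$, and keeps
$\sum\|h_j\|_{L^1(S;\cB_j)}$ bounded.

First, by Lemma~\ref{Bj}~(i), we may subtract $h_j(y)(0)\,\eta_j$ from $h_j(y)$. Then $h_j$
takes values in the closed subspace $\cB_j^0=\{F\in\cB_j:F(0)=0\}$.

Second, partition $\RR$ into intervals $J$ of length $2^{-m-j}=4^{-m}R_j$, and replace
$h_j(w,v)$ by its mean over the interval that contains $v$. This changes $\cT h_j$ by
\[
\sum_J\int_N\int_J\frac1{|J|}\int_J
\Big[K_{h_j(w,v)}\big(\cdot,(w,v')\big)-K_{h_j(w,v)}\big(\cdot,(w,v)\big)\Big]
\di v'\di v\di w .
\]
Since $d((w,v),(w,v'))=|v-v'|$, Lemma~\ref{Bj}~(ii) bounds the $L^1$ norm of this function by
$C\|h_j\|_{L^1(S;\cB_j)}$. We may therefore assume that
\[
h_j(w,v)=\sum_Jh_{j,J}(w)\,\mathbf 1_J(v),\qquad
\sum_{j,J}|J|\,\|h_{j,J}\|_{L^1(N;\cB_j^0)}\lesssim1 .
\]

Let $\alpha>0$. Take the Calder\'on--Zygmund decomposition of each $h_{j,J}$ on $N$ at height
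$4^m\alpha$:
\[
h_{j,J}=g_{j,J}+\sum_ib_{j,J,i}.
\]
All terms take values in $\cB_j^0$, and the sum of their $L^1$ norms is
$O(\|h_{j,J}\|_1)$. We have $\|g_{j,J}\|_\infty\lesssim4^m\alpha$. Each $b_{j,J,i}$ has
integral $0$ and is supported in a ball $B_{j,J,i}$, and
$\sum_i|B_{j,J,i}|\lesssim\|h_{j,J}\|_1/(4^m\alpha)$.

\emph{The bad part.} Let $J^*=J+[-R_j,R_j]$, so that $|J^*|\le3\cdot4^m|J|$. The union
$\Omega$ of all the sets $C_0B_{j,J,i}\times J^*$ satisfies
$\rho(\Omega)\lesssim1/\alpha$. Let $b=b_{j,J,i}$, $B=B_{j,J,i}$ and $v\in J$. By
\eqref{supp}, $\cE_vb(z,u)$ vanishes unless $|u-v|\le R_j$. By
Proposition~\ref{horo}~(i),
\[
\int_{S\setminus\Omega}|\cE_vb|\dir
\le(2R_j)^{1/2}\int_{N\setminus C_0B}\|\cE_vb(z,\cdot)\|_{L^2(\RR)}\di z
\lesssim\|b\|_{L^1(N;\cB_j)} .
\]
Integrate over $v\in J$ and sum over $i$, $J$ and $j$. The image of the bad part has norm
$O(1)$ in $L^1(S\setminus\Omega)$, so it exceeds $\alpha$ on a set of measure
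$O(1/\alpha)$.

\emph{The good part.} Let $g_j(w,v)=\sum_Jg_{j,J}(w)\mathbf 1_J(v)$. Then
$\cT g_j=\Theta_j(\D)\cT g_j^\flat$. For $\operatorname{Re}\zeta>0$,
\[
\sum_j|\Theta_j(\zeta)|\le\sum_j\min\big\{4^{m-j}|\zeta|,\,1,\,4^j/|\zeta|\big\}
\lesssim1+m .
\]
Let $1<p\le2$. We use in turn Lemma~\ref{LP}, Proposition~\ref{square},
Lemma~\ref{Bj}~(iii) and the inclusion $\ell^p\subset\ell^2$:
\[
\Big\|\sum_j\cT g_j\Big\|_p^p
\le C_p(1+m)^p\sum_j\|g_j\|_{L^p(S;\cB_j)}^p
\le C_p(1+m)^p\,(4^m\alpha)^{p-1}.
\]
So $|\sum\cT g_j|>\alpha$ on a set of measure at most $C_p(1+m)^p4^{m(p-1)}/\alpha$. It
remains to choose $p$ with $2(p-1)<\theta$.
\end{proof}

\chapter{Spectral multipliers for the Laplacian $\D$}

\begin{summary}
Throughout this chapter $S$ is a product of $\ell\ge1$ Damek--Ricci spaces and
$\beta=3\ell/2-1$. We prove Theorem~\ref{T2}, and with it Theorem~\ref{T1}. Then we give the
examples which prove Theorem~\ref{T3}.
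\end{summary}

\section{The multiplier theorem}

\noindent\textbf{Structure of the proof of Theorem~\ref{T2}.}
Note that $\beta\ge\ell/2$, so the hypotheses of (ii) imply those of (i). After decreasing
$s_0$ we may assume that $s_0\le s_\infty$. We also normalise
$\|M\|_{0,s_0}+\|M\|_{\infty,s_\infty}=1$. Choose $\eps,\gamma>0$ such that
\[
s_0\ge\ell/2+2\gamma,\qquad s_\infty\ge(n+\ell\eps)/2+2\gamma,
\]
and, in case (ii), also $s_0\ge\beta+2\gamma$.

In Step 1 we write $M(\D)$ as a sum of operators $T_{j,m}$, where $2^j$ is the frequency and
$2^{m-j}$ bounds the radius of the support of the kernel. In Steps 2 and 3 we show that every
finite sum $\sum_jT_{j,m}$, with $m$ fixed, has norm $O((1+m)2^{-\gamma m})$. Step 2 does
this on $L^p(\rho)$, $1<p\le2$, in case (i). Step 3 does it from $L^1(\rho)$ to
$L^{1,\infty}(\rho)$ in case (ii). Because the decay is geometric, both bounds can be summed
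over $m$. Convergence in $L^2$ and Fatou's lemma then give the estimates for $M(\D)$, and the
range $p>2$ follows by duality.

\subsection{Step 1}

Let $s(j)=s_0$ for $j\le0$ and $s(j)=s_\infty$ for $j>0$. The radial functions
\[
G_j(\la)=|\la|^{-4}\,M(4^j|\la|^2)\,\big[\psi(|\la|^2)+\psi(2|\la|^2)\big],
\qquad\la\in\RR^\ell,
\]
are supported in $\{1/3\le|\la|\le2\}$, and $\|G_j\|_{H^{s(j)}(\RR^\ell)}\lesssim1$. Take a
smooth radial Littlewood--Paley decomposition $G_j=\sum_{m\ge0}G_{j,m}$, where
$\hat G_{j,m}$ is supported in $\{|\xi|\le2^m\}$ and, for $m\ge1$, in
$\{|\xi|\ge2^{m-2}\}$. For every $b\ge0$,
\begin{equation}\label{Gjm}
\|(1+|\la|)^bG_{j,m}\|_{L^2(\RR^\ell)}
+2^{-m\ell/2}\,\|(1+|\la|)^bG_{j,m}\|_\infty\le C_b\,2^{-ms(j)} .
\end{equation}
For $b=0$ this follows from Plancherel's theorem and Bernstein's inequality. The weight is
harmless: $G_{j,m}$ is the convolution of $G_j$ with a Schwartz function at scale $2^{-m}$,
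so for $|\la|\ge4$ it is $O((2^m|\la|)^{-b})$ for every $b$.

For a polynomial $P$ put
\[
F^P_{j,m}(\la)=P(4^{-j}|\la|^2)\,G_{j,m}(2^{-j}\la).
\]
This function has type $R_j=2^{m-j}$. When $P(t)=t^2$ we call it $F_{j,m}$, and we write
$T_{j,m}$ for the corresponding operator. Then $M(|\la|^2)=\sum_{j,m}F_{j,m}(\la)$ for
$\la\ne0$, and by \eqref{Gjm}
\begin{equation}\label{sup}
\sup_\la\sum_j|F_{j,m}(\la)|\lesssim2^{-\gamma m}.
\end{equation}
Since $0$ is not an eigenvalue of $\D$, the series $\sum_{j,m}T_{j,m}$ converges strongly to
$M(\D)$ on $L^2(\rho)$.

Fix $P$ and let $F=F^P_{j,m}$. By \eqref{planch}, \eqref{Gjm} and a change of scale,
\[
\begin{aligned}
\|k_F\|_2&\lesssim2^{3\ell j/2-ms_0},&\quad
\|F\|_\cH&\lesssim2^{\ell j/2-ms_0}&\quad&\text{if }j\le0,\\
\|k_F\|_2&\lesssim2^{nj/2-ms_\infty},&
\|F\|_\cH&\lesssim2^{(n+\ell\eps)j/2-ms_\infty}&&\text{if }j>0.
\end{aligned}
\]
With Lemma~\ref{L1}, these bounds give
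\begin{align}
R_j^{\ell/2}\,\|F\|_\cH&\lesssim2^{-\gamma m}&&\text{if }j\le m,\label{glob}\\
\|k_F\|_1\lesssim R_j^{n/2}\,\|k_F\|_2&\lesssim2^{-\gamma m}&&\text{if }j>m,\label{loc}\\
\|k_F\|_1&\lesssim2^{3\ell m/2}&&\text{for all }j.\label{crude}
\end{align}

\subsection{Step 2}

Fix $m$ and $1<p\le2$. Let $\Psi_j(\zeta)=4^{-j}\zeta\,(1+4^{-j}\zeta)^{-2}$, and let $T_j'$
be the operator with multiplier $F^P_{j,m}$, where $P(t)=(1+t)^4$. Then
\[
T_{j,m}=\Psi_j(\D)\,T_j'\,\Psi_j(\D),
\]
and $\sum_j|\Psi_j|$ is bounded on the right half plane. By Lemma~\ref{LP} it suffices to
prove that
\begin{equation}\label{vv}
\Big\|\Big(\sum_j|T_j'f_j|^2\Big)^{1/2}\Big\|_p
\lesssim2^{-\gamma m}\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p .
\end{equation}
We treat two ranges of $j$ separately.

\emph{Case $j\le m$.} Apply Proposition~\ref{square} to $h_j=f_j\,F^P_{j,m}$ and use
\eqref{glob}.

\emph{Case $j>m$.} Now $R_j<1$, so $\rho(B(y,R_j))\asymp\delta(y)^{-1}R_j^n$. Let
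$\cA_jg(y)$ denote the mean of $g$ over this ball. By the Cauchy--Schwarz inequality and
\eqref{loc},
\[
|T_j'g|^2\lesssim2^{-2\gamma m}\,\cA_j|g|^2 .
\]
The transposes of these means are dominated by the maximal operator over balls of radius at
most $1$. That operator is bounded on $L^q(\rho)$ for $q>1$, since $\rho$ is uniformly locally
doubling. Hence \eqref{avg} holds for them as well, and we obtain \eqref{vv} with $p'$ in
place of $p$. As the kernels are symmetric, \eqref{vv} follows by duality.

This proves Theorem~\ref{T2}~(i).

\subsection{Step 3}

Assume the hypotheses of (ii) and fix $m$.

\begin{lem}\label{indep}
For every finite family of functions $f_j\in L^1(\rho)$,
\[
\Big\|\sum_jT_{j,m}f_j\Big\|_{L^{1,\infty}(\rho)}\lesssim2^{-\gamma m}\sum_j\|f_j\|_1 .
\]
\end{lem}

\begin{proof}
The terms with $j>m$ are bounded in $L^1$ by \eqref{loc}, so let $j\le m$. Write
$S=S_1\times S'$ and $\la=(\la_1,\la')$. If $\ell=1$, then $S'$ is a point. Let $\cB_j$ and
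$\cT$ refer to $S_1$. We regard $F_{j,m}$ as a $\cB_j$-valued function of $\la'$, of type
$R_j$. Let $k'_j$ and $K'_j$ be its convolution and integral kernels on $S'$. By
Lemma~\ref{L1} on $S'$, and because $3(\ell-1)/2+1/2=\beta$,
\[
\|k'_j\|_{L^1(S';\cB_j)}\lesssim R_j^{\beta}
\Big(\int_{\RR^\ell}\omega_j(\la_1)^4\,|F_{j,m}(\la)|^2\,(1+|\la_1|)^{n_1-1+\eps}
\prod_{i\ge2}|\bc_i(\la_i)|^{-2}\di\la\Big)^{1/2}.
\]
By \eqref{planch} and \eqref{Gjm}, this is $O(R_j^\beta\,2^{\beta j-ms_0})$ for $j\le0$, and
$O(R_j^\beta\,2^{(n+\eps)j/2-ms_\infty})$ for $0<j\le m$. In both cases it is
$O(2^{-2\gamma m})$.

For $x'\in S'$ define the $\cB_j$-valued function
\[
h_j^{x'}(y_1)=\int_{S'}K'_j(x',y')\,f_j(y_1,y')\dir'(y'),\qquad y_1\in S_1 .
\]
Then $\int_{S'}\|h_j^{x'}\|_{L^1(S_1;\cB_j)}\dir'(x')\lesssim2^{-2\gamma m}\|f_j\|_1$. By
\eqref{inv} and Fubini's theorem, $T_{j,m}f_j(\cdot,x')=\cT h_j^{x'}$ for almost every $x'$.
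Apply Proposition~\ref{weak} with $\theta=\gamma$ for each $x'$, and integrate the measures of
the level sets over $S'$.
\end{proof}

Let $T=\sum_jT_{j,m}$ be a finite sum, let $f\in L^1(\rho)$ and let $\alpha>0$. We must show
that
\begin{equation}\label{goal}
\rho\big(\{|Tf|>3\cdot2^{-\gamma m}\alpha\}\big)\lesssim(1+m)\,\|f\|_1/\alpha .
\end{equation}
Decompose $f=g+\sum b_i$ at height $\alpha$ by Theorem~\ref{CZ}. By \eqref{sup},
$\|Tg\|_2^2\lesssim2^{-2\gamma m}\alpha\|f\|_1$, and Chebyshev's inequality handles $Tg$. We
divide the terms $T_{j,m}b_i$ into three groups.

\emph{Case $2^jr_i>2^m$.} Here $R_j<r_i$, so $T_{j,m}b_i$ is supported in $E_i^*$. The union
of these sets has measure $O(\|f\|_1/\alpha)$.

\emph{Case $2^jr_i<2^{-(3\ell/2+\gamma)m}$.} We use the cancellation of $b_i$,
Lemma~\ref{lip}, and \eqref{crude} with $P(t)=t^2(1+t)$. They give
$\|T_{j,m}b_i\|_1\lesssim2^{3\ell m/2}\,2^jr_i\,\|b_i\|_1$. The sum of these terms has $L^1$
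norm $O(2^{-\gamma m}\|f\|_1)$.

\emph{The remaining terms.} Their sum is $\sum_jT_{j,m}f_j$, where $f_j$ is the sum of the
$b_i$ with $2^{-(3\ell/2+\gamma)m}\le2^jr_i\le2^m$. Each $b_i$ occurs for $O(1+m)$ values of
$j$. So $\sum\|f_j\|_1\lesssim(1+m)\|f\|_1$, and Lemma~\ref{indep} applies.

This proves \eqref{goal} and completes the proof of Theorem~\ref{T2}.\qed

\section{Counterexamples}

Let $\chi\in C_c^\infty(\RR^+)$ be equal to $1$ on some interval. For large $R$ put
$M_R(t)=\chi(t)\,e^{-iRt}$, and let $k_R=\delta^{1/2}\kappa_R$ be the convolution kernel of
$M_R(\D)$.

\begin{lem}\label{lower}
For large $R$ we have $\|k_R\|_{L^{1,\infty}(\rho)}\gtrsim R^{3\ell/2-1}$ and
$\|k_R\|_1\gtrsim R^{3\ell/2}$.
\end{lem}

\begin{proof}
On each factor, for real $\la\neq0$, we have the Harish-Chandra expansion
$\phi_\la=\bc(\la)\Phi_\la+\bc(-\la)\Phi_{-\la}$ \cite{ADY,K}. Here
$\Phi_\la(r)=e^{(i\la-Q/2)r}(1+O(e^{-r}))$ for $r\ge1$, uniformly for bounded $\la$. The
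function $1/\bc$ is smooth on $\RR$ and vanishes only at $0$, and
$\bc(-\la)=\overline{\bc(\la)}$.

Choose $0<a<b$ such that $\chi(|\la|^2)=1$ on $[a/2,b/2]^\ell$. For
$r=(r_1,\dots,r_\ell)\in[aR,bR]^\ell$, formula \eqref{inv} gives
\[
e^{\sum Q_ir_i/2}\,\kappa_R(r)
=c\int_{\RR^\ell}e^{i\la\cdot r-iR|\la|^2}\,
\frac{\chi(|\la|^2)}{\prod_i\bc_i(-\la_i)}\di\la+O(e^{-aR}).
\]
The only critical point is $\la=r/(2R)$, and the modulus of the amplitude is bounded below
there. By stationary phase the integral has modulus $\asymp R^{-\ell/2}$. By \eqref{dist},
\[
|k_R|\asymp R^{-\ell/2}\prod_iW_i^{-Q_i}\qquad\text{where }r\in[aR,bR]^\ell .
\]
Write $|z_i|^2=e^{\tau_i}$. If $u_i\le0\le\tau_i$, then $W_i\asymp e^{\tau_i}$ and
$r_i=2\tau_i-u_i+O(1)$. So, for a suitable constant $C$, we have
$|k_R|\asymp R^{-\ell/2}e^{-\sum Q_i\tau_i}$ on the set defined by
\[
0\le\tau_i\le aR/2,\qquad aR+C\le2\tau_i-u_i\le bR-C,\qquad i=1,\dots,\ell .
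\]
In the variables $(\tau,u)$ the measure $\rho$ has density $c\,e^{\sum Q_i\tau_i}$.
Integration over this set gives the second claim.

Now let $L=(aR/4)\sum Q_i$, and consider the subset where $|\sum Q_i\tau_i-L|\le1$. Its
measure is $\asymp R^{2\ell-1}e^L$, and on it $|k_R|\asymp R^{-\ell/2}e^{-L}$. This gives the
first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By the closed graph theorem, the assumed boundedness implies that the operator norm, or
quasinorm, of $M(\D)$ is at most a constant times
\[
\|M\|_*=\sup|M|+\|M\|_{0,s_0}+\|M\|_{\infty,s_\infty}.
\]
We make two choices of $\chi$:
\begin{itemize}
\item[(a)] $\chi$ is supported in $(0,1/4)$, and then $\|M_R\|_*\lesssim R^{s_0}$;
\item[(b)] $\chi$ is supported in $(4,\infty)$, and then
$\|M_R(t\,\cdot)\|_*\lesssim R^{s_\infty}$ uniformly for $0<t\le1$.
\end{itemize}
Let $1<p<2$, and let $\D_{\RR^k}$ be the Euclidean Laplacian. By stationary phase, the kernel
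of $M_R(\D_{\RR^k})$ has size $R^{-k/2}$ on a set of measure $\asymp R^k$. This kernel is the
image of a fixed Schwartz function, so
\begin{equation}\label{eucl}
\|M_R(\D_{\RR^k})\|_{p\to p}\gtrsim R^{k(1/p-1/2)} .
\end{equation}

\emph{The thresholds in (i).} Since $M_R\in C_c^\infty(\RR^+)$, the estimates of Step 1, with
$s_0$ and $s_\infty$ large, show that $k_R$ is integrable. The function
$\int_Nk_R(w,\cdot)\di w$ is the Abel transform of $\kappa_R$, which is the kernel of
$M_R(\D_{\RR^\ell})$ \cite{ADY}. Take $\varphi_1\in C_c(N)$ and
$\varphi_2\in C_c(\RR^\ell)$. For $\mathbf t=(t,\dots,t)$ let
$f_t(z,u)=\varphi_1(D_{-\mathbf t}z)\,\varphi_2(u)$. Then
\[
M_R(\D)f_t(D_{\mathbf t}z,u)
=\int_S\varphi_1\big(z\,D_{u-v-\mathbf t}w^{-1}\big)\,\varphi_2(u-v)\,k_R(w,v)\di w\di v .
\]
As $t\to\infty$ this tends to $\varphi_1(z)\,M_R(\D_{\RR^\ell})\varphi_2(u)$. By Fatou's
lemma,
\[
\|M_R(\D_{\RR^\ell})\|_{p\to p}\le\|M_R(\D)\|_{p\to p}.
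\]
With (a) and \eqref{eucl} we get $s_0\ge\ell(1/p-1/2)$.

Next, $\D$ is a selfadjoint elliptic operator of second order on an $n$-dimensional manifold.
The transplantation theorem of Kenig, Stanton and Tomas \cite{KST} therefore gives
\[
\|M_R(\D_{\RR^n})\|_{p\to p}\lesssim\sup_{0<t\le1}\|M_R(t\D)\|_{p\to p}.
\]
With (b) and \eqref{eucl} we get $s_\infty\ge n(1/p-1/2)$. Now let $p\to1$.

\emph{The thresholds in (ii).} By interpolation and duality the conclusion of (i) holds, so
$s_\infty\ge n/2$. Testing $M_R(\D)$ on an approximate identity gives
$\|k_R\|_{L^{1,\infty}(\rho)}\lesssim\|M_R\|_*$. Lemma~\ref{lower} then gives
$s_0\ge3\ell/2-1$ with choice (a), and $s_\infty\ge3\ell/2-1$ with choice (b).
\end{proof}

\begin{ossn}\label{L1sharp}
Let $1/2<s<3\ell/2$. By the second estimate in Lemma~\ref{lower} and the closed graph theorem,
there is $M\in H^s(\RR)$, with compact support in $(0,1/4)$, such that $M(\D)$ is unbounded on
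$L^1(\rho)$. When $\ell=1$, Theorem~\ref{T1} shows that such an operator is nevertheless of
weak type $(1,1)$.
\end{ossn}

\end{document}
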